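\documentclass[leqno,10pt]{amsart}

\usepackage[a4paper]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\newcommand{\dd}{\partial}
\newcommand{\eps}{\varepsilon}
\newcommand{\osc}{\textnormal{osc}}
\newcommand{\loc}{\textnormal{loc}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\nh}{\nabla_h}
\newcommand{\Dh}{\Delta_h}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bH}{\mathbb{H}}
\newcommand{\PA}{\mathbb{P}\mathcal{A}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\uU}{\underline{U}}
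\newcommand{\bU}{\overline{U}}
\newcommand{\uu}{\underline{u}^h}
\newcommand{\uh}{\overline{u}^h}
\newcommand{\tr}{\widetilde{\rho}}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\ps}[2]{\left( #1 \,\middle|\, #2 \right)}
\newcommand{\mean}[1]{\left\langle #1 \right\rangle}
\newcommand{\step}[1]{\medskip\noindent\underline{\textit{Step #1}}:}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[The low Froude number limit for periodic fluids]{On the low Froude number limit for periodic fluids\\ without density diffusion: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ngo and Scrobogna on viscous, strongly stratified fluids without density diffusion in an arbitrary 3D torus. For large data with arbitrary horizontal average, the solution is global when the Froude number $\eps$ is small, and it is described as $\eps\to0$ by a globally wellposed limit system. The proof needs data in $H^s$ with $s>5/2$ only, instead of $s>9/2$. It uses neither paradifferential calculus nor correctors, and the threshold on $\eps$ is independent of the time interval. We also correct the viscosity of the limit waves, which is $\nu/2$.
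\end{abstract}

\maketitle

\section{Introduction}

This article deals with an incompressible viscous fluid whose density is close to a stable linear profile and is carried by the flow without diffusion. The velocity $v^\eps$ and the density fluctuation $\rho^\eps$ obey
\begin{equation}\label{PBS}\tag{PBS$_\eps$}
\left\lbrace
\begin{aligned}
&\dd_t v^\eps+v^\eps\cdot\nabla v^\eps-\nu\Delta v^\eps-\frac1\eps\rho^\eps\vec e_3=-\frac1\eps\nabla\Phi^\eps,\\
&\dd_t\rho^\eps+v^\eps\cdot\nabla\rho^\eps+\frac1\eps v^{3,\eps}=0,\\
&\dive v^\eps=0,\\
&(v^\eps,\rho^\eps)|_{t=0}=V_0=(v_0,\rho_0),
\end{aligned}
\right.
\end{equation}
on the torus $\T^3=\prod_{i=1}^3\R/2\pi a_i\bZ$. The numbers $a_i>0$ and the viscosity $\nu>0$ are fixed, and the Froude number $\eps$ is small.

Buoyancy pushes a displaced parcel back to its level, which creates internal waves of frequency of order $1/\eps$. In the whole space these waves disperse, see \cite{ScroboR3} and \cite{Charve}. In a periodic box they persist, and the limit $\eps\to0$ is found by averaging over their phases. This method goes back to Schochet \cite{Schochet}, and was applied to rotating fluids in \cite{Grenier}, \cite{Gallagher} and \cite{BMN}. The averaged equations for stratified fluids were studied by Embid and Majda \cite{EM}. Scrobogna \cite{Scrobo} proved global existence and convergence for diffusive densities, nonresonant tori and data with zero horizontal average.

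The work closest to ours is that of Ngo and Scrobogna \cite{NS}, who removed these three restrictions. Our purpose is to prove their main result \cite[Theorem 1.2]{NS} in a simpler way; we know of no proof other than theirs. Three questions have to be settled.
\begin{enumerate}
\item \emph{Do the waves drive the slow motion?} In \cite{NS} this is answered by a case-by-case study of the resonances, completed by lemmas from \cite{Scrobo}. We use one identity in physical space, \eqref{eq:identity}, which treats the vortical part and the mean flow together.
\item \emph{Is the limit system globally regular?} In \cite{NS} this rests on Bony decompositions, on weak solutions and on an anisotropic estimate from \cite{Scrobo}. We use the maximum principle for the vertical vorticity and the Cauchy--Schwarz inequality on the resonant set.
\item \emph{Does the solution of \eqref{PBS} follow the limit, and is it global?} In \cite{NS} an abstract form of Schochet's corrector method is invoked. We obtain the convergence from Ascoli's theorem. Global existence comes from the potential energy: after a time of order $\log(1/\eps)$ the buoyancy force is small, up to a gradient, and it remains so forever.
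\end{enumerate}

Several ingredients are borrowed. That the slow motion ignores the waves is known from \cite{EM}, and \eqref{eq:identity} is a computation of the kind used in wave--mean flow theory \cite{Buhler}. The count of resonances in Lemma \ref{lem:res} is that of \cite{BMN} and \cite[Section 6]{NS}, and we exploit it in the manner of \cite{KY}. The functional in Lemma \ref{lem:stab} is the potential energy of Holliday and McIntyre \cite{HM}, an instance of the energy--Casimir method \cite{AHMR}. Potential energy was used by Park \cite{Park} to prove decay for other nondiffusive stratified models. The cross term in Lemma \ref{lem:decay} is a compensating function in the sense of \cite{SK}.

\subsection{Notation}

We write $x=(x_h,x_3)$, $v=(v^h,v^3)$, $(y_1,y_2)^\perp=(-y_2,y_1)$ and $\curl_h v^h=\dd_1v^2-\dd_2v^1$. The torus carries its normalized measure, and frequencies belong to the lattice $\prod_i a_i^{-1}\bZ$. As in \cite{NS}, the data are real and have zero average on $\T^3$, a property which \eqref{PBS} preserves. We set
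\[
\norm{f}_r^2=\sum_{n\ne0}|n|^{2r}|\widehat f(n)|^2,
\]
and $\ps{\cdot}{\cdot}_r$ is the associated scalar product. The space $\bH^r$ consists of the zero-average fields $A=(a,A^4)\in H^r(\T^3;\R^4)$ with $\dive a=0$. A lower-case letter stands for the first three components of such a field.

The horizontal average of $f$ is $\underline f(x_3)$, and $\widetilde f=f-\underline f$. Note that $\underline{a^3}=0$ if $A\in\bH^r$. The operator $\Dh^{-1}$ is set to zero on the modes $n_h=0$, and $\bP_h=\mathrm{Id}-\nh\Dh^{-1}\dive_h$. The Leray projector $\bP$ acts on the first three components only. With
\[
\cA V=(0,0,-\rho,v^3),\qquad \cA_2V=(\nu\Delta v,0)\qquad\text{for }V=(v,\rho),
\]
the system \eqref{PBS} reads
\[
\dd_tV^\eps+\bP(v^\eps\cdot\nabla V^\eps)-\cA_2V^\eps+\frac1\eps\PA V^\eps=0 .
\]
Constants $C$ may depend on $\nu$, the torus, the Sobolev exponents and $V_0$. They never depend on $\eps$ or on time.

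\subsection{Results}

Besides textbook inequalities, we take for granted only the classical local theory. It follows from the energy method (see \cite[Chapter 3]{MB} or \cite[Chapter 4]{BCD}) and the commutator estimate of \cite{KP}, because $\PA$ is skew-adjoint on every $\bH^r$.

\begin{theorem}\label{thm:local}
Let $s>5/2$, $V_0\in\bH^s$ and $\eps>0$. Then \eqref{PBS} has a unique maximal solution $V^\eps\in\cC([0,T^\star_\eps);\bH^s)$, and $v^\eps\in L^2_{\loc}([0,T^\star_\eps);H^{s+1})$. If $T_\eps^\star<\infty$, then $\norm{V^\eps(t)}_s$ is unbounded. For $5/2<r\le s$,
\begin{equation}\label{eq:energy}
\frac12\frac d{dt}\norm{V^\eps}_r^2+\nu\norm{v^\eps}_{r+1}^2\le C\big(\norm{\nabla v^\eps}_{L^\infty}\norm{V^\eps}_r+\norm{\nabla V^\eps}_{L^\infty}\norm{v^\eps}_r\big)\norm{V^\eps}_r .
\end{equation}
\end{theorem}

Let $\cL(\tau)=e^{-\tau\PA}$, and let $\mean{F}=\lim_{T\to\infty}T^{-1}\int_0^TF(\tau)\,d\tau$ be the mean in the fast time, taken on each Fourier coefficient. Writing $A_\tau=\cL(\tau)A$ and $B_\tau=\cL(\tau)B$, we define
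\begin{equation}\label{eq:defQ}
\cQ^\tau(A,B)=\frac12\cL(-\tau)\bP\big(a_\tau\cdot\nabla B_\tau+b_\tau\cdot\nabla A_\tau\big),\qquad \cQ(A,B)=\mean{\cQ^\tau(A,B)} .
\end{equation}
Thus $\cQ$ is the resonant part of the transport form; its Fourier expression is given in Section \ref{sec:filter}.

\begin{theorem}\label{thm:main}
Let $s>5/2$ and $V_0\in\bH^s$, and set
\[
\uh_0=\nh^\perp\Dh^{-1}\curl_hv_0^h,\qquad U_{\osc,0}=V_0-\underline{V_0}-(\uh_0,0,0).
\]
There is $\eps_0>0$ such that $T_\eps^\star=\infty$ for all $\eps\in(0,\eps_0)$. For every $\sigma<s$, as $\eps\to0$,
\[
V^\eps=\uU+\bU+\cL\Big(\frac t\eps\Big)U_{\osc}+o(1)\qquad\text{in }\ \cC_{\loc}(\R_+;H^\sigma(\T^3)).
\]
Here $\uU=(\uu,0,\underline{\rho_0})$, $\bU=(\uh,0,0)$ and $U_{\osc}$ are continuous and bounded on $\R_+$ with values in $\bH^s$, and they form the unique solution of
\begin{align}
&\dd_t\uu-\nu\dd_3^2\uu=0, &&\uu|_{t=0}=\underline{v_0^h},\label{eq:mean}\\
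&\dd_t\uh+(\uh+\uu)\cdot\nh\uh-\nu\Delta\uh=-\nh\overline p,\quad\dive_h\uh=0, &&\uh|_{t=0}=\uh_0,\label{eq:vort}\\
&\dd_tU_{\osc}+\cQ(U_{\osc}+2\bU,U_{\osc})+\cB(\uU,U_{\osc})-\frac\nu2\Delta U_{\osc}=0, &&U_{\osc}|_{t=0}=U_{\osc,0},\label{eq:osc}
\end{align}
where $\cB(\uU,U_{\osc})=2\cQ(\uU,U_{\osc})$.
\end{theorem}

\begin{rem}\label{rem:half}
The case $s>9/2$, $\sigma=s-2$ is \cite[Theorem 1.2]{NS}, with one necessary correction. The wave equation is printed there with $\nu\Delta$ instead of $\frac\nu2\Delta$, and the statement is then false. Indeed, for $V_0=(0,0,0,\cos(x_1/a_1))$ the exact solution is $(0,0,\alpha(t),\beta(t))\cos(x_1/a_1)$, where
\[
\alpha'=-\nu a_1^{-2}\alpha+\beta/\eps,\qquad\beta'=-\alpha/\eps .
\]
Its amplitude tends to $e^{-\nu t/(2a_1^2)}$ as $\eps\to0$, and not to $e^{-\nu t/a_1^2}$. We have also fixed the sign of $\uh_0$ and the normalization of $\underline{V_0}$. The matrix $\cA$ of \cite{NS} is the opposite of ours, which amounts to changing $\rho$ into $-\rho$. All references to \cite{NS} are to its arXiv version.
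\end{rem}

\begin{rem}
Convergence on bounded intervals yields only $T_\eps^\star\to\infty$. To conclude that $T^\star_\eps=\infty$, the argument of \cite[Section 7]{NS} treats the maximal time as independent of $\eps$, whereas the energy method gives only a lower bound independent of $\eps$. We do not rely on that step. Sections \ref{sec:relax} and \ref{sec:end} prove global existence in full.
\end{rem}

\section{The penalized operator $\PA$ and its kernel}

We start with the spectrum of $\PA$ on divergence-free fields. On the modes $n_h=0$ this operator vanishes. For $n_h\ne0$, the vectors
\[
e_0=\frac{(n_h^\perp,0,0)}{|n_h|},\qquad p=\frac{(-n_3n_h,|n_h|^2,0)}{|n_h|\,|n|},\qquad f=(0,0,0,1)
\]
are an orthonormal basis of the orthogonal complement of $(n,0)$ in $\bC^4$. They satisfy
\[
\PA e_0=0,\qquad\PA p=\omega(n)f,\qquad\PA f=-\omega(n)p,\qquad\text{where }\ \omega(n)=\frac{|n_h|}{|n|}.
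\]
Hence $\cL(\tau)$ fixes $e_0$ and multiplies $e_\pm=(f\mp ip)/\sqrt2$ by $e^{\pm i\tau\omega(n)}$. In particular it is an isometry of each $\bH^r$.

Every $A\in\bH^r$ splits orthogonally as $A=\underline A+\overline A+A_{\osc}$, where $\overline A$ collects the components along $e_0$ and $A_{\osc}$ those along $e_\pm$. The orthogonal projector onto the kernel is
\[
\Pi A=\underline A+\overline A=(\bP_ha^h,0,\underline{A^4})=\mean{\cL(\pm\tau)A}.
\]
The formula with $\bP_h$ defines $\Pi$ on all zero-average fields, and $\Pi\bP=\Pi\cL(\tau)=\Pi$. For $A=V_0$, this splitting gives the three initial data of Theorem \ref{thm:main}.

\section{The filtered system and its limit}\label{sec:filter}

Set $\cD^\tau=\cL(-\tau)\cA_2\cL(\tau)$ and $\cD=\mean{\cD^\tau}$. The field $U^\eps=\cL(-t/\eps)V^\eps$ solves
\begin{equation}\label{Se}\tag{S$_\eps$}
\dd_tU^\eps+\cQ^{t/\eps}(U^\eps,U^\eps)-\cD^{t/\eps}U^\eps=0,\qquad U^\eps|_{t=0}=V_0,
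\end{equation}
and the expected limit is
\begin{equation}\label{S0}\tag{S$_0$}
\dd_tU+\cQ(U,U)-\cD U=0,\qquad U|_{t=0}=V_0 .
\end{equation}

For $n_h\neq0$ and $\alpha\in\{0,\pm\}$, let $P^\alpha(n)$ be the orthogonal projector onto $e_\alpha$. For $n_h=0$, let $P^0(n)$ be the symbol of $\bP$ and $P^\pm(n)=0$. Put $A^\alpha(n)=P^\alpha(n)\widehat A(n)$. Since $a\cdot\nabla B=\dive(a\otimes B)$, the $n$-th Fourier coefficient of $\cQ^\tau(A,B)$ is
\begin{equation}\label{eq:Fourier}
\frac i2\sum_{k+m=n}\ \sum_{\alpha,\beta,\gamma}e^{i\tau(\alpha\omega(k)+\beta\omega(m)-\gamma\omega(n))}P^\gamma(n)\Big[\big(n\cdot a^\alpha(k)\big)B^\beta(m)+\big(n\cdot b^\beta(m)\big)A^\alpha(k)\Big].
\end{equation}
This series converges absolutely and is bounded by $C|n|\norm A_0\norm B_0$. So the mean $\cQ$ exists, and it is obtained by keeping the terms with $\alpha\omega(k)+\beta\omega(m)=\gamma\omega(n)$. For $r>3/2$, the algebra property of $H^r$ and \eqref{eq:defQ} give
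\begin{equation}\label{eq:Qbound}
\norm{\cQ^\tau(A,B)}_{r-1}\le C\norm A_r\norm B_r,\qquad\ps{\cQ^\tau(A,A)}{A}_0=0,
\end{equation}
uniformly in $\tau$. Both properties pass to the mean $\cQ$.

For $n_h\ne0$ the frequencies $0,\pm\omega(n)$ are distinct, so only the diagonal of $\cA_2$ in the basis $(e_0,e_\pm)$ survives in $\cD$. The velocity carries all the energy of $e_0$ and half that of $e_\pm$. Therefore
\begin{equation}\label{eq:D}
\cD A=\nu\Delta(\bP_ha^h,0,0)+\frac\nu2\Delta A_{\osc}.
\end{equation}

\section{Explicit form of the limit system}

The whole structure of \eqref{S0} follows from the next lemma.

\begin{lemma}\label{lem:slow}
Let $r>5/2$, $A\in\bH^r$ and $u=\bP_ha^h$. Then $\Pi\cQ(A,A)=\big(\bP_h(u\cdot\nh u),0,0\big)$.
\end{lemma}

\begin{proof}
Write $W=(w,\theta)=\cL(\tau)A$ and $\Omega=\curl w$, so that $\Pi\cQ(A,A)=\Pi\mean{w\cdot\nabla W}$. The fields $W$ and $\nabla W$ are absolutely convergent sums of exponentials in $(\tau,x)$, so the means below exist uniformly in $x$. The equation $\dd_\tau W+\PA W=0$ gives
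\[
\dd_\tau\theta=-w^3,\qquad\dd_\tau(\Omega^h)^\perp=\nh\theta,\qquad\dd_\tau\Omega^3=0 .
\]
The horizontal part of $w\cdot\nabla w=\Omega\times w+\frac12\nabla|w|^2$ is $\Omega^3(w^h)^\perp-w^3(\Omega^h)^\perp+\frac12\nh|w|^2$. Replacing $-w^3$ by $\dd_\tau\theta$, we find
\begin{equation}\label{eq:identity}
w\cdot\nabla w^h=\Omega^3(w^h)^\perp+\frac12\nh\big(|w|^2-\theta^2\big)+\dd_\tau\big(\theta\,(\Omega^h)^\perp\big).
\end{equation}
The last term has zero mean, and $\bP_h$ removes the gradient. We have $\mean{w^h}=u$, and $\Omega^3$ is constant in $\tau$, so $\Omega^3=\curl_hu$. Hence
\[
\bP_h\mean{w\cdot\nabla w^h}=\bP_h\big((\curl_hu)\,u^\perp\big)=\bP_h(u\cdot\nh u).
\]
For the fourth component, $\underline{w\cdot\nabla\theta}=\dd_3\,\underline{w^3\theta}=-\frac12\dd_\tau\dd_3\,\underline{\theta^2}$ has zero mean as well.
\end{proof}

Now write $U=S+U_{\osc}$, with $S=\Pi U=(u,0,\underline{U^4})$. Since $\cL(\tau)S=S$, the definition \eqref{eq:defQ} shows that $\cQ(S,S)$ lies in the kernel. By Lemma \ref{lem:slow} it is then equal to $\Pi\cQ(U,U)$. So the oscillating part of $\cQ(U,U)$ is $\cQ(U,U)-\cQ(S,S)=\cQ(U_{\osc}+2S,U_{\osc})$. In view of \eqref{eq:D}, the system \eqref{S0} is equivalent to $\underline{U^4}\equiv\underline{\rho_0}$ together with
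\begin{align}
&\dd_tu+\bP_h(u\cdot\nh u)-\nu\Delta u=0,\label{eq:u}\\
&\dd_tU_{\osc}+\cQ(U_{\osc}+2S,U_{\osc})-\frac\nu2\Delta U_{\osc}=0.\label{eq:w}
\end{align}
Here $u=\uu+\uh$, and $u\cdot\nh u=\dive_h(u\otimes u)=u\cdot\nh\uh$ has zero horizontal average. Thus \eqref{eq:u} splits into \eqref{eq:mean} and \eqref{eq:vort}, while \eqref{eq:w} is \eqref{eq:osc}.

\begin{rem}
The resonant terms of \eqref{eq:Fourier} with $k_h,m_h,n_h\ne0$ make up the form $\widetilde\cQ_1$ of \cite{NS}. In $\cB(\uU,U_{\osc})$ we have $k_h=0$ and $k\ne0$, so resonance forces $\beta=\gamma$, $m=(n_h,-n_3)$ and $k=(0,0,2n_3)$. These are the interactions which define $\cB$ in \cite{NS}. We shall not need this description.
\end{rem}

\section{Global bounds for the limit system}

The aim of this section is the following result.

\begin{prop}\label{prop:limit}
Let $r>5/2$ and $V_0\in\bH^r$. The system \eqref{S0} has a solution $U\in\cC(\R_+;\bH^r)$ with $\sup_{t\ge0}\norm{U(t)}_r<\infty$. For every $T$, it is the only solution in $\cC([0,T];\bH^r)$.
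\end{prop}

\subsection{The resonant interactions}

\begin{lemma}\label{lem:res}
If $r>5/2$ and $A=A_{\osc}\in\bH^{r+1}$, then
\[
\big|\ps{\cQ(A,A)}{A}_r\big|\le C\norm A_{1/2}\norm A_{r+1/2}\norm A_{r+1}.
\]
\end{lemma}

\begin{proof}
Let $\cK$ be the set of triples $(k,m,n)$ such that $k+m+n=0$, $k_h,m_h,n_h\neq0$ and $\pm\omega(k)\pm\omega(m)=\omega(n)$ for some choice of signs. On $\cK$ we have
\[
\big(\omega(k)^2+\omega(m)^2-\omega(n)^2\big)^2=4\,\omega(k)^2\omega(m)^2 .
\]
Fix $n$ and $k_h$, and multiply by $|k|^4|m|^4$. We get a polynomial equation of degree eight in $k_3$, with leading coefficient $\omega(n)^4\ne0$. So $k_3$ takes at most eight values. If $\cK_n$ denotes the set of $k$ such that $(k,m,n)\in\cK$ and $|k|\le|m|\le|n|$, where $m=-n-k$, it follows that
\[
\sum_{k\in\cK_n}\frac1{|k|}\le8\sum_{0<|k_h|\le|n|}\frac1{|k_h|}\le C|n| .
\]
Put $c_n=|\widehat A(n)|=c_{-n}$. By \eqref{eq:Fourier}, the quantity to be estimated is at most $C\sum_{\cK}|n|^{2r+1}c_kc_mc_n$. As $\cK$ is invariant under permutations, we may restrict this sum to $|k|\le|m|\le|n|$ at the cost of a factor $6$. Then $|n|\le2|m|$, and the Cauchy--Schwarz inequality in $k$ gives the bound
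\[
C\sum_n|n|^rc_n\sum_{k\in\cK_n}c_k|m|^{r+1}c_m\le C\sum_n|n|^{r+1/2}c_n\Big(\sum_k|k|c_k^2\,|m|^{2r+2}c_m^2\Big)^{1/2}.
\]
The same inequality in $n$ ends the proof.
\end{proof}

\subsection{Proof of Proposition \ref{prop:limit}}

By Lemma \ref{lem:slow} and polarization, $\cQ$ takes its values among the fields $F$ with $\underline{F^4}=0$. For these, \eqref{eq:D} gives $\norm{e^{t\cD}F}_r\le Ct^{-1/2}\norm F_{r-1}$. With \eqref{eq:Qbound}, the contraction principle applied to Duhamel's formula yields uniqueness, and existence in $\cC([0,T];\bH^r)$ for a time $T$ depending only on $\norm{V_0}_r$. The nonlinear terms of \eqref{eq:u} and \eqref{eq:w} are continuous in $H^{r-1}$, so $u$ and $U_{\osc}$ belong to $L^2(0,T;H^{r+1})$. This justifies the computations below. It remains to bound $\norm{U(t)}_r$ independently of $t$.

By \eqref{eq:Qbound} and \eqref{eq:D},
\begin{equation}\label{eq:L2}
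\norm{U(t)}_0^2+\nu\int_0^t\big(2\norm u_1^2+\norm{U_{\osc}}_1^2\big)\,dt'=\norm{V_0}_0^2 .
\end{equation}
We shall also use the interpolation inequality
\begin{equation}\label{eq:interp}
\norm F_r\norm F_{r+1}\le\delta\norm F_{r+1}^2+C_\delta\norm F_1^2,\qquad\delta>0 .
\end{equation}

\step{1} The slow part. The vorticity $\zeta=\curl_hu$ solves $\dd_t\zeta+u\cdot\nh\zeta=\nu\Delta\zeta$. By the maximum principle, $\zeta$ and $\uu$ stay bounded in $L^\infty$. So does $\uh=\nh^\perp\Dh^{-1}\zeta$, because the kernel of $\nh^\perp\Dh^{-1}$ is integrable on the horizontal torus. Consequently
\[
\frac12\frac d{dt}\norm u_r^2+\nu\norm u_{r+1}^2\le\norm{u\otimes u}_r\norm u_{r+1}\le C\norm u_{L^\infty}\norm u_r\norm u_{r+1}\le\nu\norm u_{r+1}^2+C\norm u_1^2 .
\]
By \eqref{eq:L2}, $\norm u_r$ is bounded, and hence so is $\norm S_r$.

\step{2} The waves. Write $A=U_{\osc}$. From \eqref{eq:w}, \eqref{eq:Qbound}, Lemma \ref{lem:res} and interpolation,
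\[
\frac12\frac d{dt}\norm A_r^2+\frac\nu2\norm A_{r+1}^2\le C\norm S_r\norm A_r\norm A_{r+1}+C\norm A_{1/2}\norm A_r^{1/2}\norm A_{r+1}^{3/2}.
\]
We apply \eqref{eq:interp} to the first term on the right and Young's inequality to the second. Since $\norm A_{1/2}^4\le\norm{V_0}_0^2\norm A_1^2$, this gives
\[
\frac d{dt}\norm A_r^2\le C\norm A_1^2\big(1+\norm A_r^2\big).
\]
Gronwall's lemma and \eqref{eq:L2} conclude the proof. \hfill$\Box$

\section{Convergence, global existence and proof of Theorem \ref{thm:main}}

Let $V_0\in\bH^s$ and let $U$ be given by Proposition \ref{prop:limit}. It suffices to treat a fixed $\sigma\in(5/2,s)$. We set
\[
M=\sup_{t\ge0}\norm{U(t)}_\sigma,\qquad T_\eps=\sup\big\{T<T_\eps^\star\ :\ \norm{V^\eps}_\sigma\le M+2\text{ on }[0,T]\big\}>0 .
\]
On $[0,T_\eps)$ we have $\norm{\nabla V^\eps}_{L^\infty}\le C$, and \eqref{eq:energy} gives $\norm{V^\eps(t)}_s\le\norm{V_0}_se^{Ct}$. By Theorem \ref{thm:local},
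\begin{equation}\label{eq:exit}
T_\eps<\infty\quad\Longrightarrow\quad T_\eps<T_\eps^\star\ \text{ and }\ \norm{V^\eps(T_\eps)}_\sigma=M+2 .
\end{equation}

\subsection{Convergence on bounded intervals}

\begin{prop}\label{prop:conv}
Let $T>0$. Then $T_\eps>T$ for $\eps$ small enough, and $U^\eps\to U$ in $\cC([0,T];\bH^\sigma)$.
\end{prop}

\begin{proof}
Let $T'_\eps=\min(T,T_\eps)$. The functions $t\mapsto U^\eps(\min(t,T'_\eps))$ are bounded in $\bH^s$ and, by \eqref{Se}, uniformly Lipschitz with values in $\bH^{s-2}$. By Ascoli's theorem and interpolation, any sequence $\eps\to0$ has a subsequence along which they converge in $\cC([0,T];\bH^\sigma)$ to some $U_*$, and $T'_\eps$ converges to some $T'$.

Integrate the $n$-th Fourier coefficient of \eqref{Se} over $[0,t]$, with $t<T'$. By the bound following \eqref{eq:Fourier}, replacing $U^\eps$ by $U_*$ produces an error $o(1)$. Each term with a nonzero phase then tends to zero by the Riemann--Lebesgue lemma. The series is dominated by $C|n|\sum_k\int_0^t|\widehat U_*(k)|\,|\widehat U_*(n-k)|\,dt'<\infty$, so we may pass to the limit term by term. Thus $U_*$ solves \eqref{S0} on $[0,T']$, and it equals $U$ there by uniqueness in $\bH^\sigma$.

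As the sequence was arbitrary, $\sup_{[0,T'_\eps]}\norm{U^\eps-U}_\sigma\to0$. In particular $\norm{V^\eps(T'_\eps)}_\sigma\le M+o(1)$, and \eqref{eq:exit} excludes $T_\eps\le T$ for small $\eps$.
\end{proof}

Since $\cL$ is an isometry which fixes $\uU+\bU$, this is the expansion stated in Theorem \ref{thm:main}. Only global existence is left to prove.

\subsection{Relaxation to a stratified state}\label{sec:relax}

From now on we drop the superscript $\eps$, and we measure the distance to the stratified states at rest by
\[
X(t)=\norm{v(t)}_0^2+\norm{\tr(t)}_0^2 .
\]
The first lemma holds up to $T^\star_\eps$, although its hypothesis concerns a single time.

\begin{lemma}\label{lem:stab}
Suppose that $\eps\norm{\dd_3\underline\rho(t_0)}_{L^\infty}\le1/2$. Then, for $t_0\le t<T_\eps^\star$,
\[
X(t)+3\nu\int_{t_0}^t\norm v_1^2\,dt'\le3X(t_0).
\]
\end{lemma}

\begin{proof}
Let $b=\underline\rho(t_0)$. The map $y\mapsto y+\eps b(y)$ is a $\cC^1$ diffeomorphism of $\R$ which commutes with translation by $2\pi a_3$. So the relation $g(y+\eps b(y))=b(y)$ defines a $2\pi a_3$-periodic function $g$, and $1-\eps g'$ takes the same values as $(1+\eps b')^{-1}$, which lie in $[2/3,2]$. Set
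\[
E(y,z)=\int_{b(y)}^z\big(z'-g(y+\eps z')\big)\,dz' .
\]
The integrand vanishes at $z'=b(y)$ and has derivative in $[2/3,2]$. Hence
\begin{equation}\label{eq:E}
\tfrac13(z-b(y))^2\le E(y,z)\le(z-b(y))^2 .
\end{equation}
Moreover $\dd_zE=z-g(y+\eps z)$ and $\eps\dd_yE=b(y)-g(y+\eps z)$. The density equation therefore gives
\[
(\dd_t+v\cdot\nabla)\big[E(x_3,\rho)\big]=v^3\Big(\dd_yE-\frac1\eps\dd_zE\Big)=-\frac1\eps v^3\big(\rho-b(x_3)\big).
\]
Integrate over $\T^3$ and add the kinetic energy identity. As $\underline{v^3}=0$, the terms in $1/\eps$ cancel, and
\[
\frac d{dt}\Big(\frac12\norm v_0^2+\int_{\T^3}E(x_3,\rho)\,dx\Big)+\nu\norm v_1^2=0 .
\]
We conclude by \eqref{eq:E}, since $\norm\tr_0\le\norm{\rho-b}_0$, with equality at time $t_0$.
\end{proof}

We now take $\eps\le1$ so small that Lemma \ref{lem:stab} applies at every $t_0<T_\eps$.

\begin{lemma}\label{lem:decay}
There is $\kappa>0$, independent of $\eps$, such that $X(t)\le C(e^{-\kappa t}+\eps^\sigma)$ on $[0,T_\eps)$.
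\end{lemma}

\begin{proof}
To a scalar function $\phi$ we associate the divergence-free field $G\phi=(-\nh\Dh^{-1}\dd_3\phi,\widetilde\phi)$. It satisfies $\norm{G\phi}_r\le C\|\widetilde\phi\|_{r+1}$ for all $r$. Also $Gv^3=(\nh\Dh^{-1}\dive_hv^h,v^3)$, so that $\norm{Gv^3}_0\le\norm v_0$. We test the velocity equation against $\eps G\rho$ and use $-\eps\dd_t\rho=v^3+\eps v\cdot\nabla\rho$:
\[
\norm\tr_0^2=\eps\frac d{dt}\ps v{G\rho}_0+\ps v{Gv^3}_0+\eps\ps v{G(v\cdot\nabla\rho)}_0+\eps\ps{v\cdot\nabla v-\nu\Delta v}{G\rho}_0 .
\]
On $[0,T_\eps)$, $v$ and $\nabla\rho$ are bounded in $L^\infty$, whence
\[
\norm{G(v\cdot\nabla\rho)}_{-1}+\norm{v\cdot\nabla v-\nu\Delta v}_{-1}\le C\norm v_1 .
\]
So the last three terms are at most $C\norm v_1^2+\eps^2\norm\tr_2^2$. The inequality $\lambda^2\le\frac12+C\lambda^\sigma$, applied to $\lambda=\eps|n|^2$, gives
\[
\eps^2\norm\tr_2^2\le\tfrac12\norm\tr_0^2+C\eps^\sigma .
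\]
We deduce that
\[
X\le2\eps\frac d{dt}\ps v{G\rho}_0+C\norm v_1^2+C\eps^\sigma,\qquad\eps\big|\ps v{G\rho}_0\big|\le C\eps\norm v_0\norm\tr_2\le C(X+\eps^\sigma).
\]
Integrate over $[t_0,t_0+\ell]\subset[0,T_\eps)$, with $\ell\ge1$. Lemma \ref{lem:stab}, used on both sides, gives
\[
\frac\ell3X(t_0+\ell)\le\int_{t_0}^{t_0+\ell}X\,dt\le C_1\big(X(t_0)+\ell\eps^\sigma\big),
\]
where $C_1\ge1$ does not depend on $\ell$. For $\ell=6C_1$ we get $X(t_0+\ell)\le\frac12X(t_0)+3C_1\eps^\sigma$, and so $X(j\ell)\le2^{-j}X(0)+6C_1\eps^\sigma$ whenever $j\ell<T_\eps$. Lemma \ref{lem:stab} covers the intermediate times.
\end{proof}

\subsection{End of the proof of Theorem \ref{thm:main}}\label{sec:end}

Define $t_\eps$ by $e^{-\kappa t_\eps}=\eps^\sigma$.

\step{1} We have $T_\eps>t_\eps$ for small $\eps$. On $[0,T_\eps)$, the inequality \eqref{eq:energy}, interpolation and Young's inequality give
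\[
\frac12\frac d{dt}\norm V_\sigma^2+\nu\norm v_{\sigma+1}^2\le C\norm v_\sigma\le C\norm v_0^{\frac1{\sigma+1}}\norm v_{\sigma+1}^{\frac\sigma{\sigma+1}}\le\nu\norm v_{\sigma+1}^2+C\norm v_0^{\frac2{\sigma+2}} .
\]
By Lemma \ref{lem:decay}, it follows that
\[
\frac d{dt}\norm V_\sigma^2\le C_2\,e^{-\kappa t/(\sigma+2)}\qquad\text{for }t<\min(T_\eps,t_\eps).
\]
Choose $T_0$, independent of $\eps$, such that the integral of the right-hand side over $[T_0,\infty)$ is at most $1$. By Proposition \ref{prop:conv}, for small $\eps$ we have $T_0<\min(T_\eps,t_\eps)$ and $\norm{V(T_0)}_\sigma\le M+1$. Then $\norm V_\sigma^2\le(M+1)^2+1<(M+2)^2$ from $T_0$ up to $\min(T_\eps,t_\eps)$. In view of \eqref{eq:exit}, $T_\eps>t_\eps$.

\step{2} The velocity stays small after $t_\eps$. Lemma \ref{lem:decay} gives $X(t_\eps)\le C\eps^\sigma$. Lemma \ref{lem:stab}, with $t_0=t_\eps$, extends this to
\[
X(t)\le C\eps^\sigma\qquad\text{for all }t\in[t_\eps,T_\eps^\star).
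\]
As $\underline\rho\,\vec e_3$ is a gradient, $v$ solves the Navier--Stokes equations with the force $\eps^{-1}\tr\,\vec e_3$, whose $L^2$ norm is at most $C\eps^{\sigma/2-1}$. We test against $-\Delta v$ and use $|\ps{v\cdot\nabla v}{\Delta v}_0|\le C\norm v_1^{3/2}\norm v_2^{3/2}$. For $Y=\norm v_1^2$, we obtain
\begin{equation}\label{eq:H1}
Y'+\nu\norm v_2^2\le C_3Y^3+C_3\eps^{\sigma-2}\qquad\text{on }[t_\eps,T^\star_\eps).
\end{equation}
Let $c>0$ be such that $\nu\norm v_2^2\ge cY$, and fix $\delta>0$ with $C_3\delta^2\le c/4$. Recall that $\sigma>2$, and note that $Y(t_\eps)\le\norm{v(t_\eps)}_0\norm{v(t_\eps)}_2\le C\eps^{\sigma/2}$. So we can choose $\eps_0$, below the previous thresholds, such that $C_3\eps^{\sigma-2}\le c\delta/4$ and $Y(t_\eps)<\delta$ for $\eps<\eps_0$. Then $Y'<0$ whenever $Y=\delta$, and therefore $Y<\delta$ on $[t_\eps,T_\eps^\star)$.

\step{3} Continuation. Fix $\eps<\eps_0$ and suppose that $T_\eps^\star<\infty$. The bounds in this step are on $(0,T_\eps^\star)$ and may depend on $\eps$. Integrating \eqref{eq:H1} gives $v\in L^2_tH^2$, hence $v\in L^2_tL^\infty$ and $\nabla v\in L^2_tL^6$. The function $x_3+\eps\rho$, viewed on $\R^3$, is constant along the trajectories of $v$. So $\rho$ is bounded, and
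\[
F=\eps^{-1}\rho\,\vec e_3-v\cdot\nabla v\in L^1_tL^6 .
\]
Duhamel's formula and the heat estimate $\norm{\nabla e^{\nu t\Delta}\bP F}_{L^\infty}\le Ct^{-3/4}\norm F_{L^6}$ show that $\nabla v\in L^1_tL^\infty$. The flow and its inverse are then uniformly Lipschitz, so $\nabla\rho$ is bounded. Now \eqref{eq:energy} and Gronwall's lemma bound $\norm V_s$ on $[0,T_\eps^\star)$, which contradicts Theorem \ref{thm:local}. Thus $T_\eps^\star=\infty$ for all $\eps<\eps_0$, and Theorem \ref{thm:main} is proved. \hfill$\Box$

\end{document}
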